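\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corol}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\hh}{\mathbb{H}}
\newcommand{\hc}{\mathbb{H}_{\mathbb{C}}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\pp}{\partial}
\newcommand{\ov}{\overline}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{\bf A Cauchy formula with regular kernel\\ on arbitrary slice domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
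We remove the hypothesis of axial symmetry from the Cauchy formula for slice regular
functions. On every slice domain we construct a kernel, regular in both variables, which
reproduces all slice regular functions on a given compact set from their values on finitely
many fixed planar arcs. We determine all the contours for which the formula holds, compute
the infimum of their lengths, and characterize the domains on which the classical kernel
suffices.
\end{abstract}

\section{Introduction}

The theory of slice regular functions, introduced by Gentili and Struppa \cite{advances},
extends complex function theory to the quaternions in a way that includes polynomials and
power series. One of its basic tools is the Cauchy formula of Colombo, Gentili and Sabadini
\cite{cgs}, on which the functional calculus for quaternionic operators rests (see
\cite{book}). That formula requires a domain which is symmetric about the real axis. In this
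paper we prove a formula of the same form with no symmetry assumption.

We write the elements of the algebra $\hh$ of quaternions as $q=x_0+ix_1+jx_2+kx_3$, and we
set $\sph=\{I\in\hh: I^2=-1\}$ and $L_I=\rr+I\rr$. For $q\notin\rr$ let $I_q=\im q/|\im q|$.
We also need a copy of $\cc$ outside $\hh$. Its imaginary unit $\iota$ commutes with all
quaternions in the algebra $\hc=\hh+\iota\hh$. For $a,b\in\hh$, $z=x+\iota y\in\cc$ and
$I\in\sph$ we put
$$
e_I(a+\iota b)=a+Ib,\qquad (a+\iota b)^\dagger=a-\iota b,\qquad z_I=e_I(z)=x+yI .
$$

\begin{definition}
Let $\Omega\subseteq\hh$ be open and let
$\widehat\Omega=\{(z,I)\in\cc\times\sph: z_I\in\Omega\}$. A function $f:\Omega\to\hh$ is
\emph{(left) regular} if, for each $I\in\sph$, its restriction to $\Omega\cap L_I$ is $C^1$
and satisfies $\pp_xf+I\pp_yf=0$. For \emph{right regular} functions the equation is
$\pp_xf+(\pp_yf)I=0$.

A regular function is \emph{locally slice} if near each point of $\widehat\Omega$ one has
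$f(z_I)=e_I(F(z))$ for a holomorphic $\hc$-valued function $F$, called a \emph{local stem}.
We denote by $\RR(\Omega)$ the space of locally slice regular functions.
\end{definition}

A domain $\Omega$ is a \emph{slice domain} if it meets $\rr$ and all the sets
$\Omega\cap L_I$ are connected. On a slice domain every regular function is locally slice, by
a theorem of Gentili and Stoppato \cite{gs1}. A set $T\subseteq\hh$ is \emph{circular} if it
equals its completion $\widetilde T=\bigcup_{x+yI\in T}(x+y\sph)$.

The main theorem of \cite{cgs} concerns a bounded circular slice domain $U$ whose slices have
rectifiable boundary, and a function $f$ regular near $\ov U$. It states that
\begin{equation}\label{classical}
f(q)=\frac1{2\pi}\int_{\pp(U\cap L_I)}S^{-1}(s,q)\,ds_I\,f(s),\qquad q\in U,
\end{equation}
where $I\in\sph$ is arbitrary, $ds_I=-I\,ds$, and
$$
S^{-1}(s,q)=-(q^2-2\re(s)q+|s|^2)^{-1}(q-\bar s).
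$$
Its two essential features are that the kernel is regular and that one contour serves all the
points $q$.

For circular sets, (\ref{classical}) has been extended to real alternative $*$-algebras
\cite{gp,gpr} and to integrals over three-dimensional boundaries \cite{volume}. Less is known
without symmetry. The closest results are the local Cauchy formulas of Gentili and Stoppato
\cite[Section 11]{gs2}, which hold on every slice domain but represent $f$ only on a part of
it. Perotti \cite{perotti} integrates over the boundary of a general open set. His function,
however, is defined on a larger circular set, his kernel is not regular, and a second
function besides $f$ enters the integral. The noncircular residue formula of Altavilla
\cite{altavilla} also assumes a circular ambient domain, and it contains a volume term.

There are two obstacles to a global formula. First, a function reproduced by $S^{-1}$ has the
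form $a+Ib$ on each sphere $x+y\sph$, and Dou and Ren discovered that regular functions on a
slice domain need not have this form \cite{dr,drs}. Second, (\ref{classical}) uses the values
of $f$ at both points $x\pm yI$, whereas $\Omega$ may meet the sphere $x+y\sph$ only in a
small cap. We overcome the first obstacle by adapting the kernel to $\Omega$, and the second
by distributing the contour among several planes.

\begin{theorem}\label{mainintro}
Let $\Omega\subseteq\hh$ be any open set. There is a kernel $S_\Omega^{-1}(s,q)$, left
regular in $q$ and right regular in $s$, with the following property. Every compact subset of
$\Omega$ lies in an open set $U\subseteq\Omega$ such that $\Omega\cap\pp U$ contains finitely
many oriented smooth arcs $\Gamma_\ell\subset L_{I_\ell}$, disjoint except for their
endpoints, for which
$$
\frac1{2\pi}\sum_\ell\int_{\Gamma_\ell}S_\Omega^{-1}(s,q)\,ds_{I_\ell}\,f(s)=
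\begin{cases} f(q), & q\in U,\\ 0, & q\in\Omega\setminus\ov U,\end{cases}
$$
for all $f\in\RR(\Omega)$. In particular, if $\Omega$ is a slice domain, the formula holds
for all regular functions on $\Omega$.
\end{theorem}

The main observation is that the antipodal pair $I,-I$ in (\ref{classical}) may be replaced
by any units $I_1,\dots,I_{m+2}$ counted positively and $J_1,\dots,J_m$ counted negatively,
provided that
$$
I_1+\dots+I_{m+2}=J_1+\dots+J_m .
$$
Such \emph{balanced systems} exist in every cap of $\sph$, however small, and the system may
be changed from one piece of the contour to the next.

Our second result shows that balancing is also necessary. We shall attach to $\Omega$ a
Riemann surface $X$ spread over $\cc$ and a map $q\mapsto[q]$ from $\Omega$ to $X$. The sets
$U$ above are inverse images of subsets of $X$, and $\Omega\cap\pp U$ is the inverse image of
a system of curves $\gamma$. For $\xi\in\gamma$ let $C_\xi\subseteq\sph$ be the set of
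imaginary units of the points lying over $\xi$.

\begin{theorem}\label{secondintro}
A finite family of rectifiable arcs in $\Omega$, not necessarily planar, gives the Cauchy
formula for $U$ and all $f\in\RR(\Omega)$ if and only if it gives it for $f(q)=1$ and
$f(q)=q$. This happens if and only if it satisfies the moment conditions
{\rm(\ref{B1})--(\ref{B3})}. The infimum of the lengths of these families is
$$
\int_\gamma N(C_\xi)\,|d\zeta| ,
$$
where $|d\zeta|$ is arc length and $N(C)$ is the least size of a balanced system in $C$. If
$C$ is an open cap of angular radius $\theta$, then $N(C)=2\lfloor\cot^2(\theta/2)\rfloor+2$.
\end{theorem}

The precise statements are Theorems \ref{characterization}, \ref{main} and \ref{length} and
Lemma \ref{caps}. They contain (\ref{classical}) as a special case. We also show that the
class $\RR(\Omega)$ cannot be enlarged, and we give a topological condition on $\Omega$ which
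is necessary and sufficient for the classical kernel to work.

The preparatory material uses known ideas. Stem functions are used as in \cite{gp}, and local
stems as in \cite{gs1,gs2,speared}. Riemann domains associated with quaternionic or
octonionic domains appear in \cite{dr,djrs,drzy}, and our surface $X$ is a variant of these.
Cauchy kernels on open Riemann surfaces go back to Behnke and Stein \cite{bs}; see also
\cite{scheinberg}. Averaging (\ref{classical}) over the whole of $\sph$ underlies
\cite{volume}. To our knowledge, the balanced contours and Theorems \ref{mainintro} and
\ref{secondintro} are new.

\section{The Cauchy formula without axial symmetry}

From now on $\Omega$ is an arbitrary nonempty open subset of $\hh$. For $A\in\hc$ and
$h\in\hh$ we have
\begin{equation}\label{rules}
e_I(\iota A)=Ie_I(A),\qquad e_I(Ah)=e_I(A)h,\qquad e_{-I}(A^\dagger)=e_I(A).
\end{equation}
If $J\neq J'$, the real linear map $(e_J,e_{J'}):\hc\to\hh^2$ is bijective, because
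$(e_J-e_{J'})(a+\iota b)=(J-J')b$. In particular the germ of a local stem at a point of
$\widehat\Omega$ is unique.

We first recall when local stems exist. Following Ghiloni and Stoppato \cite{speared}, we call
$\Omega$ \emph{speared} if every connected component of every slice $\Omega\cap L_I$ meets
$\rr$. Slice domains are speared. The ``if'' part of the next statement comes from
\cite{gs1,speared}; we include its short proof.

\begin{proposition}\label{spearedprop}
All regular functions on $\Omega$ belong to $\RR(\Omega)$ if and only if $\Omega$ is speared.
\end{proposition}
\begin{proof}
Let $\Omega$ be speared, let $f$ be regular and let $(z_0,I_0)\in\widehat\Omega$. Choose a
connected open set $D$, relatively compact in $\{z:z_{I_0}\in\Omega\}$, which contains $z_0$
and meets $\rr$. Then $D\times V\subseteq\widehat\Omega$ for a neighborhood $V$ of $I_0$. Fix
$J\ne J'$ in $V$ and define $F:D\to\hc$ by $e_J(F(z))=f(z_J)$ and $e_{J'}(F(z))=f(z_{J'})$.
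By (\ref{rules}), both $e_J$ and $e_{J'}$ annihilate $\pp_xF+\iota\pp_yF$, so $F$ is
holomorphic. Moreover $F=f$ on $D\cap\rr$. For $I\in V$, the functions $e_I(F(z))$ and
$f(z_I)$ are holomorphic for the complex structure on $\hh$ given by left multiplication by
$I$. They agree on $D\cap\rr$, hence on $D$.

If a component of some $\Omega\cap L_I$ misses $\rr$, its characteristic function is regular
on $\Omega$. It is discontinuous at nonreal points, so it is not locally slice.
\end{proof}

To glue the local stems together, consider the open subset
$$
M=\{(z,I,J): z_I\in\Omega,\ z_J\in\Omega\}
$$
of $\cc\times\sph\times\sph$. We regard a subset of $M$ as a relation on $\widehat\Omega$, in
which the triple $(z,I,J)$ relates $(z,I)$ to $(z,J)$. The equivalence relations which are
unions of connected components of $M$ form a family that contains $M$ and is closed under
intersections.

\begin{definition}
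Let $R$ be the smallest equivalence relation on $\widehat\Omega$ which is a union of
components of $M$. We set $X=\widehat\Omega/R$, with the quotient topology. We denote by
$\rho:\widehat\Omega\to X$ the quotient map, and we define $p:X\to\cc$ by $p(\rho(z,I))=z$.
\end{definition}

A \emph{box} is a set $D\times V\subseteq\widehat\Omega$, where $D$ is an open disc and
$V\subseteq\sph$ is nonempty, open and connected.

\begin{proposition}\label{surface}
\begin{enumerate}
\item The space $X$ is a Hausdorff Riemann surface, possibly disconnected, with no compact
component, and $p$ is locally biholomorphic.
\item The map $(z,I)\mapsto(\bar z,-I)$ induces an antiholomorphic involution
$\xi\mapsto\bar\xi$ of $X$. Its fixed set is $X_\rr=p^{-1}(\rr)$, and $p$ is injective on
$X_\rr$.
\item The formula $f(z_I)=e_I(F(\rho(z,I)))$ is a bijection between $\RR(\Omega)$ and the set
of holomorphic $F:X\to\hc$ such that $F(\bar\xi)=F(\xi)^\dagger$. We call $F$ the \emph{stem}
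of $f$.
\end{enumerate}
\end{proposition}
\begin{proof}
{\sl 1.} If $D\times V$ is a box, then $D\times V\times V$ is connected and contains triples
$(z,I,I)$, so it lies in $R$. Hence $\rho(z,I)=\phi(z)$ on the box, where $\phi:D\to X$ is
continuous and $p\circ\phi$ is the identity. Let $\phi'$ correspond to a second box
$D'\times V'$. The set $(D\cap D')\times V\times V'$ is connected, so $\phi$ and $\phi'$
agree either everywhere or nowhere on $D\cap D'$.

It follows that, for $O\subseteq D$ open, $\rho^{-1}(\phi(O))$ meets $D'\times V'$ in
$(O\cap D')\times V'$ or not at all. Thus $\phi$ is an open map, and $p$ is a chart on
$\phi(D)$. It also follows that two distinct points with the same image under $p$ have
disjoint neighborhoods $\phi(D)$ and $\phi'(D')$. Other pairs of points are separated by $p$,
so $X$ is Hausdorff. No component is compact, since $p$ is open.

{\sl 2.} The involution permutes the relations of the family defining $R$, so it preserves
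$R$. Since $p(\bar\xi)=\ov{p(\xi)}$, the induced map is antiholomorphic and its fixed points
lie in $X_\rr$. A small ball centered at $x\in\Omega\cap\rr$ gives a box $D\times\sph$. Hence
exactly one point of $X$ lies over $x$, and this point is fixed.

{\sl 3.} Let $f\in\RR(\Omega)$. Consider the triples $(z,I,J)\in M$ such that the local stems
at $(z,I)$ and $(z,J)$ have the same germ at $z$. They form an equivalence relation, which is
open and closed in $M$ by the identity theorem. This relation therefore contains $R$, and the
local stems define a holomorphic function $F$ on $X$. The symmetry of $F$ follows from the
last rule in (\ref{rules}) and the uniqueness of local stems. Conversely, the same rule and
part 2 show that a symmetric $F$ gives a well defined function $f$. It is regular by the
first rule in (\ref{rules}).
\end{proof}

Throughout, $\xi$ and $\eta$ denote points of $X$, and we write $\zeta=p(\xi)$ and
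$z=p(\eta)$. Let $X^+=\{\im p>0\}$. For $q=z_J\in\Omega$ with $\im z\ge0$ we set
$[q]=\rho(z,J)$. The description of $\rho$ on boxes shows that $q\mapsto[q]$ is a well
defined continuous map from $\Omega$ onto $X^+\cup X_\rr$. We also set
$$
C_\xi=\{I\in\sph:\ (\zeta,I)\in\widehat\Omega,\ \rho(\zeta,I)=\xi\}.
$$
This is a nonempty open subset of $\sph$. Using a box around $(\zeta,I)$ we see that
\begin{equation}\label{persist}
I\in C_\xi\quad\Longrightarrow\quad I\in C_{\xi'}\ \text{ for all $\xi'$ near $\xi$}.
\end{equation}

The scalar kernel is obtained by a standard argument.

\begin{lemma}\label{scalar}
There is a function $\kappa$, holomorphic on $X\times X$ off the diagonal, such that
$\kappa(\xi,\eta)-(\zeta-z)^{-1}$ extends holomorphically to a neighborhood of the diagonal
and $\kappa(\bar\xi,\bar\eta)=\ov{\kappa(\xi,\eta)}$.
\end{lemma}
\begin{proof}
Every connected noncompact Riemann surface is a Stein manifold (\cite{bs},
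\cite[\S26]{forster}), so each component of $X\times X$ is Stein. On a Stein manifold the
first Cousin problem is solvable \cite[\S5.5]{hormander}. This means that, given meromorphic
functions on the sets of an open cover with holomorphic differences, there is a global
meromorphic function which differs from each of them by a holomorphic function.

We use a cover by two sets. On the complement of the diagonal we take the function $0$. On
the union of the sets $\phi(D)\times\phi(D)$, where $\zeta=z$ only on the diagonal, we take
$(\zeta-z)^{-1}$. If $\kappa_0$ solves this problem, so does
$\ov{\kappa_0(\bar\xi,\bar\eta)}$. Let $\kappa$ be the mean of the two.
\end{proof}

We fix such a function $\kappa$, choosing $\kappa=(\zeta-z)^{-1}$ when $p$ is injective. For
$I\in\sph$ let $P_I=\frac12(1-\iota I)\in\hc$. One checks directly that
\begin{equation}\label{idem}
P_I+P_{-I}=1,\qquad P_I^\dagger=P_{-I},\qquad P_II=\iota P_I,\qquad P_I\,e_I(A)=P_IA
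\quad (A\in\hc).
\end{equation}

\begin{definition}
Let $s=\zeta_I$ and $q=z_J$ be points of $\Omega$ with $[s]\ne[q]$, and let
$\xi=\rho(\zeta,I)$, $\eta=\rho(z,J)$. The \emph{Cauchy kernel of $\Omega$} associated with
$\kappa$ is
\begin{equation}\label{kernel}
S_\Omega^{-1}(s,q)=e_J\big(\kappa(\xi,\eta)P_I+\kappa(\bar\xi,\eta)P_{-I}\big).
\end{equation}
\end{definition}

\begin{proposition}\label{biregular}
The kernel $S_\Omega^{-1}$ is well defined, left regular in $q$ and right regular in $s$. If
$\kappa$ is replaced by $(\zeta-z)^{-1}$, the right hand side of (\ref{kernel}) becomes
$S^{-1}(s,q)$.
\end{proposition}
\begin{proof}
The argument of $e_J$ is unchanged when $(\zeta,I)$ is replaced by $(\bar\zeta,-I)$, and it
is independent of $I$ when $s$ is real. As a function of $\eta\notin\{\xi,\bar\xi\}$ it is
holomorphic and has the symmetry of a stem. So the kernel is well defined and left regular in
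$q$. For $a\in\cc$ we have $e_J(aP_I)=e_J(P_Ia_I)=\frac12(1-JI)a_I$. Therefore
\begin{equation}\label{kernel2}
S_\Omega^{-1}(s,q)=\tfrac12(1-JI)\,\kappa(\xi,\eta)_I+\tfrac12(1+JI)\,\kappa(\xi,\bar\eta)_I .
\end{equation}
For fixed $I$ and $q$ this is a combination, with constant coefficients on the left, of
holomorphic $L_I$-valued functions of $s\in L_I$. Hence it is right regular in $s$. Finally,
since $\bar\zeta P_I+\zeta P_{-I}=\bar s$, we have
$$
\frac{P_I}{\zeta-z}+\frac{P_{-I}}{\bar\zeta-z}=-(z^2-2\re(s)z+|s|^2)^{-1}(z-\bar s),
$$
and $e_J$ maps this element to $S^{-1}(s,q)$.
\end{proof}

\subsection{The integral formula and its contours}

We begin with the sets which take the place of circular domains.

\begin{definition}
Let $W$ be a relatively compact open subset of $X$, invariant under conjugation. Suppose that
$\pp W$ consists of finitely many disjoint rectifiable Jordan curves, with $W$ lying on one
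side of each. Then $U=\{q\in\Omega:[q]\in W\}$ is called an \emph{admissible set}. We orient
$\pp W$ positively and denote by $\gamma$ its part in $X^+\cup X_\rr$.
\end{definition}

Every compact set $K\subset\Omega$ lies in an admissible set with $\pp W$ smooth. Indeed,
take a smooth, compactly supported, conjugation invariant function $\psi:X\to\rr$ equal to
$1$ on $[K]$, and let $W=\{\psi>c\}$ for a regular value $c\in(0,1)$.

A boundary curve which meets $X_\rr$ is mapped to itself by the conjugation. It is not
contained in $X_\rr$, which embeds in $\rr$. Since a nontrivial involution of a circle has at
most two fixed points, $\pp W\cap X_\rr$ is finite. Thus $\gamma$ is a finite union of arcs
and $\pp W=\gamma-\bar\gamma$. Working in boxes, we also see that
$\Omega\cap\pp U=\{q\in\Omega:[q]\in\gamma\}$. For $F:X\to\hc$ holomorphic and
$\eta\notin\pp W$, the residue theorem gives
\begin{equation}\label{residue}
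\frac1{2\pi\iota}\int_{\gamma-\bar\gamma}\kappa(\xi,\eta)F(\xi)\,d\zeta=\chi_W(\eta)F(\eta),
\end{equation}
where $\chi_W$ is the characteristic function of $W$.

\begin{definition}
A \emph{contour} $\Gamma$ is a finite family of Lipschitz arcs $s:[0,1]\to\Omega$ with
$s(t)\notin\rr$ for $0<t<1$. Along $\Gamma$ we write
$$
s=u+vI,\quad v\geq0,\quad I=I_s,\quad \zeta=u+\iota v,\quad ds_I=-I\,ds .
$$
We call $\Gamma$ a \emph{Cauchy contour} for the admissible set $U$ if
\begin{equation}\label{cauchy}
\frac1{2\pi}\int_\Gamma S_\Omega^{-1}(s,q)\,ds_I\,f(s)=\chi_U(q)f(q)
\quad\text{whenever } [q]\notin[\Gamma]\cup\gamma,
\end{equation}
for every $f\in\RR(\Omega)$. Here $[\Gamma]$ is the image of $\Gamma$ in $X$.
\end{definition}

The unit $I$ may vary along an arc. We have $ds=(d\zeta)_I+v\,dI$, where $dI$ is purely
imaginary and anticommutes with $I$, and $|ds|^2=|d\zeta|^2+v^2|dI|^2$. In particular the
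$\hc$-valued integrals in the next statement converge absolutely.

\begin{theorem}[Characterization of Cauchy contours]\label{characterization}
Let $U$ be admissible and let $\Gamma$ be a contour in $\Omega$. The following are
equivalent:
\begin{enumerate}
\item $\Gamma$ is a Cauchy contour for $U$;
\item formula (\ref{cauchy}) holds for $f(q)=1$ and for $f(q)=q$;
\item for every continuous $\varphi:X\to\cc$,
\begin{gather}
\int_\Gamma\varphi([s])\,d\zeta=2\int_\gamma\varphi\,d\zeta,\label{B1}\\
\int_\Gamma\varphi([s])\,I\,d\zeta=0,\label{B2}\\
\int_\Gamma\varphi([s])\,v\,dI=\int_\Gamma\varphi([s])\,vI\,dI=0.\label{B3}
\end{gather}
\end{enumerate}
In particular the class of Cauchy contours does not depend on the choice of $\kappa$.
\end{theorem}
\begin{proof}
Define finite $\hc$-valued measures $\mu,\nu$ and a complex measure $\mu_0$ on $X$ by
$$
\int\varphi\,d\mu=\int_\Gamma\varphi([s])P_I\,d\zeta,\qquad
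\int\varphi\,d\nu=\int_\Gamma\varphi([s])\,vP_I\,dI,\qquad
\int\varphi\,d\mu_0=\int_\gamma\varphi\,d\zeta .
$$
They are supported in the compact set $Z=[\Gamma]\cup\gamma$, which has zero area, and they
are concentrated on $X^+$. Splitting $\hc=\cc\oplus(\im\hh\otimes\cc)$ shows that (\ref{B1})
and (\ref{B2}) together mean $\mu=\mu_0$. Splitting $\hc=\hh\oplus\iota\hh$ and taking
$\varphi$ real shows that (\ref{B3}) means $\nu=0$.

We now express the integral in (\ref{cauchy}) through $\mu$ and $\nu$. Let $f\in\RR(\Omega)$
have stem $F$, and let $\xi=[s]$. Since $f(s)=e_I(F(\xi))=e_{-I}(F(\xi)^\dagger)$, the
identities (\ref{idem}) give
$$
P_If(s)=P_IF(\xi),\qquad P_{-I}f(s)=P_{-I}F(\xi)^\dagger .
$$
They also give $P_I\,ds_I=-\iota(P_I\,d\zeta+vP_I\,dI)$. As $P_I\,dI=dI\,P_{-I}$, we obtain
\begin{equation}\label{key}
P_I\,ds_I\,f(s)=-\iota\big(P_I\,d\zeta\,F(\xi)+vP_I\,dI\,F(\xi)^\dagger\big).
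\end{equation}
The expression $P_{-I}\,ds_I\,f(s)$ is obtained by applying $\dagger$ to (\ref{key}). For a
finite $\hc$-valued measure $\lambda$ on $Z$ and $\eta\in(X^+\cup X_\rr)\setminus Z$, put
$$
T\lambda(\eta)=\frac1{2\pi\iota}\int\kappa(\xi,\eta)\,d\lambda(\xi)
-\frac1{2\pi\iota}\int\kappa(\bar\xi,\eta)\,d\lambda^\dagger(\xi).
$$
Let $J\in C_\eta$ and $q=z_J$. By (\ref{kernel}), (\ref{rules}) and (\ref{key}), the left
hand side of (\ref{cauchy}) equals $e_J\big(T(\mu F+\nu F^\dagger)(\eta)\big)$. By
(\ref{residue}) and the symmetry of $F$, the right hand side equals
$e_J\big(T(\mu_0F)(\eta)\big)$. Since $C_\eta$ contains two distinct units, (\ref{cauchy})
holds for $f$ if and only if
\begin{equation}\label{vanish}
T\lambda_f=0\ \text{ on }(X^+\cup X_\rr)\setminus Z,\qquad\text{where}\quad
\lambda_f=(\mu-\mu_0)F+\nu F^\dagger .
\end{equation}
Thus {\sl 3} implies {\sl 1}, and clearly {\sl 1} implies {\sl 2}.

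We claim that (\ref{vanish}) forces $\lambda_f=0$. Let $\Delta$ be a small coordinate disc,
relatively compact in $X^+$. By Lemma \ref{scalar}, for $\eta\in\Delta\setminus Z$,
$$
2\pi\iota\,T\lambda_f(\eta)=\int_\Delta\frac{d\lambda_f(\xi)}{\zeta-z}+H(\eta),
$$
with $H$ holomorphic on all of $\Delta$. The integral on the right is a locally integrable
function of $z$, whose distributional derivative $\pp/\pp\bar z$ on $\Delta$ is
$-\pi\lambda_f$. If (\ref{vanish}) holds, this integral equals $-H$ almost everywhere, so
$\lambda_f$ vanishes on $\Delta$. Since $\lambda_f$ is concentrated on $X^+$, the claim
follows.

Now assume {\sl 2}. The stems of the two functions are $1$ and $\zeta$, so the claim gives
$$
(\mu-\mu_0)+\nu=0,\qquad (\mu-\mu_0)\zeta+\nu\bar\zeta=0 .
$$
Hence $(\bar\zeta-\zeta)\nu=0$. As $\zeta\neq\bar\zeta$ on $X^+$, we get $\nu=0$ and then
$\mu=\mu_0$. This is {\sl 3}.
\end{proof}

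To produce Cauchy contours we must solve (\ref{B1}) and (\ref{B2}) using only the units
available in $\Omega$.

\begin{definition}
A \emph{balanced system} in a set $C\subseteq\sph$ is a list
$(I_1,\dots,I_{m+2};J_1,\dots,J_m)$ of elements of $C$, with $m\ge0$ and repetitions allowed,
such that $\sum_aI_a=\sum_bJ_b$. Its \emph{size} is $2m+2$. We denote by $N(C)$ the least
size of a balanced system in $C$.
\end{definition}

\begin{lemma}\label{caps}
Let $E\in\sph$, $0<\theta\le\pi$ and $C=\{I\in\sph:\langle I,E\rangle>\cos\theta\}$. Then
$$
N(C)=2\lfloor\cot^2(\theta/2)\rfloor+2,
$$
and this size is attained by a system of distinct units. In particular every nonempty open
subset of $\sph$ contains a balanced system of distinct units.
\end{lemma}
\begin{proof}
Call $\langle I,E\rangle$ the height of $I$. For a balanced system in $C$ we have
$$
(m+2)\cos\theta<\sum_a\langle I_a,E\rangle=\sum_b\langle J_b,E\rangle\le m .
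$$
The inequality $(m+2)\cos\theta<m$ is equivalent to $m+1>\cot^2(\theta/2)$, that is, to
$m\ge\lfloor\cot^2(\theta/2)\rfloor$.

Conversely, suppose that $(m+2)\cos\theta<m$. If $m=0$, take two antipodal units of height
$0$. If $m=1$, take $J_1=E$ and let $I_1,I_2,I_3$ be equally spaced on the circle of height
$1/3$. If $m\geq2$, choose $h\in(0,1)$ with $hm/(m+2)>\cos\theta$. Take the $J_b$ equally
spaced on the circle of height $h$, and the $I_a$ equally spaced on the circle of height
$hm/(m+2)$. Both sums are then equal to $mhE$.
\end{proof}

We can now prove the Cauchy formula. Since every compact subset of $\Omega$ lies in an
admissible set with $\pp W$ smooth, Theorem \ref{mainintro} follows from the next result and
Propositions \ref{spearedprop} and \ref{biregular}.

\begin{theorem}[Cauchy formula]\label{main}
Let $\Omega\subseteq\hh$ be open and let $U$ be admissible. Then $\Omega\cap\pp U$ contains a
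Cauchy contour $\Gamma$ for $U$ whose arcs are disjoint except for their endpoints, each of
them being a copy in some plane $L_I$ of a subarc of $\gamma$. Thus, for every
$f\in\RR(\Omega)$,
\begin{equation}\label{mainformula}
f(q)=\frac1{2\pi}\int_\Gamma S_\Omega^{-1}(s,q)\,ds_I\,f(s),\qquad q\in U,
\end{equation}
and the integral vanishes for $q\in\Omega\setminus\ov U$.
\end{theorem}
\begin{proof}
For each $\xi\in\gamma$ choose a balanced system of distinct units in $C_\xi$, by Lemma
\ref{caps}. By (\ref{persist}), the same system lies in $C_{\xi'}$ for all $\xi'$ near $\xi$.
By compactness we can therefore divide $\gamma$ into finitely many Jordan arcs $\gamma_j$,
meeting $X_\rr$ at most at their endpoints, so that for each $j$ a single system
$(I^j_1,\dots,I^j_{m_j+2};J^j_1,\dots,J^j_{m_j})$ lies in $C_\xi$ for all $\xi\in\gamma_j$.

For a unit $I$ of this system, let $\gamma_{j,I}$ be the arc described by $p(\xi)_I$ as $\xi$
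runs through $\gamma_j$. It lies in $\Omega\cap L_I$, and $[p(\xi)_I]=\xi$, so it is
contained in $\pp U$. Set
$$
\Gamma=\sum_j\Big(\sum_{a=1}^{m_j+2}\gamma_{j,I^j_a}-\sum_{b=1}^{m_j}\gamma_{j,J^j_b}\Big),
$$
where a minus sign reverses the orientation. Two of these arcs have either different units or
nonoverlapping images in $X$, so they can meet only at endpoints.

Along each arc $dI=0$, which gives (\ref{B3}). The arcs over $\gamma_j$ contribute to the
left hand sides of (\ref{B1}) and (\ref{B2}), respectively,
$$
\big((m_j+2)-m_j\big)\int_{\gamma_j}\varphi\,d\zeta\qquad\text{and}\qquad
\Big(\sum_aI^j_a-\sum_bJ^j_b\Big)\int_{\gamma_j}\varphi\,d\zeta=0 .
$$
Summing over $j$ and applying Theorem \ref{characterization}, we see that $\Gamma$ is a
Cauchy contour. Finally $[\Gamma]=\gamma$, so (\ref{cauchy}) holds at every point of
$\Omega\setminus\pp U$.
\end{proof}

\begin{remark}\label{circular}
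Let $\Omega$ be circular. Then $M=p(X)\times\sph\times\sph$, so $R=M$, the map $p$ is
injective, and $S_\Omega^{-1}=S^{-1}$. We may use the system $(I,-I)$, with $m=0$, along the
whole of $\gamma$. The resulting contour is $\pp(U\cap L_I)$ with the orientation of its
lower half reversed. On that half $I_s=-I$, so the two changes of sign cancel and
(\ref{mainformula}) becomes (\ref{classical}).
\end{remark}

\begin{corol}
\begin{enumerate}
\item A regular function $f$ on $\Omega$ satisfies (\ref{mainformula}) for all the pairs
$U,\Gamma$ of Theorem \ref{main} if and only if $f\in\RR(\Omega)$. All regular functions do
so if and only if $\Omega$ is speared.
\item For $f\in\RR(\Omega)$, $n\geq0$, $q\in U$ and $x=\re q$,
$$
\pp_x^nf(q)=\frac1{2\pi}\int_\Gamma\pp_x^nS_\Omega^{-1}(s,q)\,ds_I\,f(s),
$$
where $\pp_x^nS_\Omega^{-1}$ is given by (\ref{kernel}) with $\pp_z^n\kappa$ in place of
$\kappa$.
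\end{enumerate}
\end{corol}
\begin{proof}
A regular function is continuous on each planar arc. By (\ref{kernel}), the integral in
(\ref{mainformula}) then has the form $e_J(G(\eta))$ with $G$ holomorphic on $W$, so it is
locally slice on $U$. Admissible sets cover $\Omega$, and part 1 follows from Theorem
\ref{main} and Proposition \ref{spearedprop}. Part 2 follows by differentiating under the
integral sign.
\end{proof}

The contours just constructed pass many times over the places where $\Omega$ is thin. We show
that this cannot be avoided, even with nonplanar arcs. The length of a contour is the sum of
the lengths of its arcs.

\begin{theorem}[Optimal length]\label{length}
For every admissible set $U$,
$$
\inf\{\operatorname{length}(\Gamma):\ \Gamma\text{ is a Cauchy contour for }U\}
=\int_\gamma N(C_\xi)\,|d\zeta| .
$$
\end{theorem}
\begin{proof}
By (\ref{persist}) the function $n(\xi)=N(C_\xi)$ is upper semicontinuous. On the compact set
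$\gamma$ it is therefore bounded, and it is a decreasing limit of continuous functions. Given
$\varepsilon>0$, choose a continuous $g>n$ with
$\int_\gamma g\,|d\zeta|<\int_\gamma n\,|d\zeta|+\varepsilon$. Repeat the construction of
Theorem \ref{main}, using at each $\xi$ a system of size $n(\xi)$ and a neighborhood on which
$g>n(\xi)$. Repeated units do not affect (\ref{B1})--(\ref{B3}). We obtain a Cauchy contour
of length at most $\int_\gamma g\,|d\zeta|$.

Conversely, let $\Gamma$ be any Cauchy contour, and let $t$ range over the disjoint union of
its parameter intervals. Give $X$ the metric $|d\zeta|$ and the corresponding length measure
$\mathcal H^1$, and let $\tau(\xi)\in\cc$ be the unit tangent of $\gamma$. We use two
standard facts on Lipschitz curves \cite[Chapter 2]{afp}. The first is the area formula: for
every bounded Borel function $\psi$,
$$
\int\psi(t)\,|\zeta'(t)|\,dt=\int_X\ \sum_{t:\,[s(t)]=\xi}\psi(t)\ d\mathcal H^1(\xi).
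$$
The second is that two such curves have the same tangent line at $\mathcal H^1$-almost every
common point. Consequently, for almost every $\xi\in\gamma$ there are only finitely many $t$
with $[s(t)]=\xi$, and at each of them
$$
\zeta'(t)=\sigma(t)\,|\zeta'(t)|\,\tau(\xi)\neq0,\qquad \sigma(t)=\pm1 .
$$
Conditions (\ref{B1}) and (\ref{B2}) are equalities between measures on $X$. Comparing their
densities on $\gamma$ by the area formula, we find for almost every $\xi\in\gamma$
$$
\sum_{t:\,[s(t)]=\xi}\sigma(t)=2,\qquad \sum_{t:\,[s(t)]=\xi}\sigma(t)I_{s(t)}=0 .
$$
So the units $I_{s(t)}$ form a balanced system in $C_\xi$, and there are at least $n(\xi)$
such parameters $t$. The area formula with $\psi=1$ now gives
$\operatorname{length}(\Gamma)\ge\int|\zeta'|\,dt\ge\int_\gamma n\,|d\zeta|$.
\end{proof}

\begin{remark}
The proof also shows that a Cauchy contour can lie in a single plane $L_I$ only if both $I$
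and $-I$ belong to $C_\xi$ for almost every $\xi\in\gamma$. Several planes are therefore
necessary in general.
\end{remark}

Next we decide when the kernel has to be changed. Property 2 below is known to hold for the
simple domains of \cite{gs1} and the hinged domains of \cite{speared}, so the classical
kernel can be used on all of these.

\begin{proposition}\label{schlicht}
The following are equivalent:
\begin{enumerate}
\item $R=M$, that is, $p$ is injective;
\item every $f\in\RR(\Omega)$ extends to an element of $\RR(\widetilde\Omega)$;
\item for every compact $K\subset\Omega$ there is a contour
$\Gamma\subset\Omega\setminus\widetilde K$ such that
$$
f(q)=\frac1{2\pi}\int_\Gamma S^{-1}(s,q)\,ds_I\,f(s)\qquad
\text{for all } q\in K,\ f\in\RR(\Omega).
$$
\end{enumerate}
\end{proposition}
\begin{proof}
Assume {\sl 1}. If $F$ is the stem of $f$, then $F\circ p^{-1}$ defines the extension
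required in {\sl 2}. Property {\sl 3} follows from Theorem \ref{main}, since
$S_\Omega^{-1}=S^{-1}$.

Suppose instead that $p(\eta)=p(\eta')=z$ with $\eta\ne\eta'$. Then $z\notin\rr$, so the
points $\eta,\eta',\bar\eta,\bar\eta'$ are distinct. On a noncompact Riemann surface a
holomorphic function can be prescribed at finitely many points \cite[\S26]{forster}. Choose a
holomorphic $h:X\to\cc$ equal to $1$ at $\eta$ and to $0$ at the other three points, and let
$f\in\RR(\Omega)$ have stem $h(\xi)+\ov{h(\bar\xi)}$. Take $I\in C_\eta$ and distinct
$J,J'\in C_{\eta'}$. Then $f(z_I)=1$ and $f(z_J)=f(z_{J'})=0$.

Each of {\sl 2} and {\sl 3} provides an $A\in\hc$ with $f(z_L)=e_L(A)$ for $L=I,J,J'$. For
{\sl 2} this follows from Remark \ref{circular} and Proposition \ref{surface}. For {\sl 3} it
follows from Proposition \ref{biregular}, with $K=\{z_I,z_J,z_{J'}\}$. But
$e_J(A)=e_{J'}(A)=0$ forces $A=0$, which contradicts $f(z_I)=1$.
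\end{proof}

The arcs in Theorem \ref{main} need not join up. Call a contour \emph{closed} if at every
nonreal point as many of its arcs begin as end. The contour of Remark \ref{circular} is
closed in this sense. Conditions (\ref{B3}) tell us how to close a contour without changing
the integral.

\begin{proposition}\label{closed}
If $C_\xi$ is connected for every $\xi\in\gamma$, then $\Omega\cap\pp U$ contains a closed
Cauchy contour for $U$.
\end{proposition}
\begin{proof}
Start from the contour of Theorem \ref{main}. Let $c_j$ be the $0$-chain in $\sph$ formed by
the points $I^j_a$ with coefficient $1$ and the points $J^j_b$ with coefficient $-1$. Let
$\xi\in X^+$ be a point where $\gamma_j$ ends and $\gamma_{j'}$ begins. The coefficients of
$c_{j'}-c_j$ add up to $0$ and $C_\xi$ is connected, so there is a finite family $\beta$ of
smooth paths in $C_\xi$ with boundary $c_{j'}-c_j$. Since both systems are balanced,
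$\int_\beta dI=0$.

The integral $\int_\beta I\,dI$ is purely imaginary. On a circle in $\sph$ with center $E$
and angular radius $r$ we have $\oint dI=0$ and $\oint I\,dI=\pm2\pi(\sin^2r)E$, according to
the orientation. The open set $C_\xi$ contains three linearly independent units $E$, together
with all small circles around them. By adding finitely many such circles to $\beta$ we can
therefore arrange that $\int_\beta I\,dI=0$ as well.

Now add to $\Gamma$ the arcs $p(\xi)_I$, with $I$ running along $\beta$. On these arcs $[s]$
and $\zeta$ are constant, so they contribute nothing to (\ref{B1})--(\ref{B3}). Doing this at
each nonreal division point of $\gamma$ gives a closed Cauchy contour.
\end{proof}

We end with two examples. The first has an explicit contour, and it shows that the hypothesis
of Proposition \ref{closed} cannot be dropped. The second has an explicit kernel different
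from $S^{-1}$.

\begin{example}
Consider the slice domain
$$
\Omega=\{|\im q|<1\}\cup\{x_1>0,\ x_0>-1\}\cup\{x_1<0,\ x_0<1\}.
$$
It contains $\rr$, and with $x+yI$ it contains $x+tyI$ for $0\le t\le1$. Hence $M$ is
connected, $X=\cc$ and $S_\Omega^{-1}=S^{-1}$. Let $W=\{|z|<3\}$, so that
$U=\Omega\cap\{|q|<3\}$. None of the circles $\{|s|=3\}\cap L_I$ is contained in $\Omega$.
Let $\gamma_1$ and $\gamma_2$ be the right and left halves of the upper semicircle $\gamma$,
and let
$$
I_a=\tfrac13\,i+\tfrac{2\sqrt2}3\big(j\cos\tfrac{2\pi a}3+k\sin\tfrac{2\pi a}3\big),
\qquad a=1,2,3 .
$$
Since $I_1+I_2+I_3=i$, the eight quarter circles
$$
\Gamma=\sum_{a=1}^3\big(\gamma_{1,I_a}+\gamma_{2,-I_a}\big)-\gamma_{1,i}-\gamma_{2,-i}
$$
form a Cauchy contour for $U$.

No Cauchy contour for $U$ contained in $\Omega\setminus U$ is closed. Indeed,
$\Omega\setminus U$ is the disjoint union of the relatively open sets
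$$
A_\pm=\{|q|\ge3\}\cap\big(\{|\im q|<1,\ \pm x_0>0\}\cup\{\pm x_1>0,\ \pm x_0>-1\}\big).
$$
Take $\arg\zeta\in[0,\pi]$. The function equal to $\arg\zeta$ on $A_+$ and to $\arg\zeta-\pi$
on $A_-$ vanishes at all real points. So $\im\int_\Gamma d\zeta/\zeta=0$ for every closed
contour in $\Omega\setminus U$, whereas (\ref{B1}) requires the value $2\pi$.
\end{example}

\begin{example}
The following slice domain is in the spirit of the counterexample of \cite{dr}:
$$
\Omega=\{|\im q|<1\}\cup\{x_0x_1>0\}\cup\{|\im q|>1,\ x_1\neq0\}.
$$
If $\pm\langle I,i\rangle>0$, the set of $z=x+\iota y$ with $y\geq0$ and $z_I\in\Omega$ is
$$
D_\pm=\{y\ge0\}\setminus\{y=1,\ \pm x\le0\}.
$$
If $\langle I,i\rangle=0$, it is the strip $0\le y<1$. Let $w_\pm$ be the branch of
$\sqrt{1+z^2}$ on $D_\pm$ which is positive on $\rr$. The two branches agree for $y<1$ and
are opposite for $y>1$. Thus $r(z_I)=w_\pm(z)_I$ defines a regular function without zeros on
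$\Omega$, whose stem $w$ is complex valued.

The set $\{I:z_I\in\Omega\}$ has at most one component when $|y|\le1$, and two components
when $|y|>1$. It follows that $X$ has at most one point over $z$ in the first case, and
exactly two, with opposite values of $w$, in the second. By Proposition \ref{schlicht}, no
choice of contours makes the classical kernel work on $\Omega$. On the other hand,
$$
\kappa(\xi,\eta)=\frac{w(\xi)+w(\eta)}{2w(\xi)\,(\zeta-z)}
$$
has the properties of Lemma \ref{scalar}, because its numerator vanishes wherever $\zeta=z$
and $\xi\neq\eta$. For $a\in\cc$ we have $(1-JI)a_I=a_J(1-JI)$ and
$(1+JI)\bar a_I=a_J(1+JI)$. Hence, for $s$ and $q$ on different spheres, (\ref{kernel2})
becomes
$$
S_\Omega^{-1}(s,q)=\tfrac12\Big(S^{-1}(s,q)+r(q)\,S^{-1}(s,q)\,r(s)^{-1}\Big).
$$
By Theorem \ref{main}, this kernel reproduces every regular function on $\Omega$.
\end{example}

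\begin{thebibliography}{99}

\bibitem{altavilla} A. Altavilla, {\em A four-dimensional residue calculus for quaternionic
slice regular functions}, arXiv:2610.41869.

\bibitem{afp} L. Ambrosio, N. Fusco, D. Pallara, {\em Functions of Bounded Variation and Free
Discontinuity Problems}, Oxford University Press, 2000.

\bibitem{bs} H. Behnke, K. Stein, {\em Entwicklung analytischer Funktionen auf Riemannschen
Fl\"achen}, Math. Ann. 120 (1949), 430--461.

\bibitem{cgs} F. Colombo, G. Gentili, I. Sabadini, {\em A Cauchy kernel for slice regular
functions}, Ann. Global Anal. Geom. 37 (2010), 361--378; arXiv:0902.4771.

\bibitem{book} F. Colombo, I. Sabadini, D. C. Struppa, {\em Noncommutative Functional
Calculus}, Birkh\"auser, 2011.

\bibitem{djrs} X. Dou, M. Jin, G. Ren, I. Sabadini, {\em Domains of existence of slice
regular functions in one quaternionic variable}, arXiv:2405.03394.

\bibitem{dr} X. Dou, G. Ren, {\em Riemann slice-domains over quaternions I},
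arXiv:1808.06994.

\bibitem{drs} X. Dou, G. Ren, I. Sabadini, {\em Extension theorem and representation formula
in non-axially-symmetric domains for slice regular functions}, J. Eur. Math. Soc. 25 (2023),
3665--3694.

\bibitem{drzy} X. Dou, G. Ren, Z. Zhu, T. Yang, {\em Slice Fueter-regular functions on
arbitrary domains in octonions}, arXiv:2605.09901.

\bibitem{forster} O. Forster, {\em Lectures on Riemann Surfaces}, Springer, 1981.

\bibitem{gs1} G. Gentili, C. Stoppato, {\em A local representation formula for quaternionic
slice regular functions}, Proc. Amer. Math. Soc. 149 (2021); arXiv:2005.01077.

\bibitem{gs2} G. Gentili, C. Stoppato, {\em Geometric function theory over quaternionic slice
domains}, J. Math. Anal. Appl. 495 (2021); arXiv:2008.06373.

\bibitem{advances} G. Gentili, D. C. Struppa, {\em A new theory of regular functions of a
quaternionic variable}, Adv. Math. 216 (2007), 279--301.

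\bibitem{gp} R. Ghiloni, A. Perotti, {\em Slice regular functions on real alternative
algebras}, Adv. Math. 226 (2011), 1662--1691.

\bibitem{volume} R. Ghiloni, A. Perotti, {\em Volume Cauchy formulas for slice functions on
real associative $*$-algebras}, Complex Var. Elliptic Equ. 58 (2013); arXiv:1205.6290.

\bibitem{gpr} R. Ghiloni, A. Perotti, V. Recupero, {\em Noncommutative Cauchy integral
formula}, Complex Anal. Oper. Theory 11 (2017); arXiv:1409.8455.

\bibitem{speared} R. Ghiloni, C. Stoppato, {\em Quaternionic slice regularity beyond slice
domains}, Math. Z. 306 (2024); arXiv:2312.13982.

\bibitem{hormander} L. H\"ormander, {\em An Introduction to Complex Analysis in Several
Variables}, third edition, North-Holland, 1990.

\bibitem{perotti} A. Perotti, {\em A local Cauchy integral formula for slice-regular
functions}, arXiv:2105.07041.

\bibitem{scheinberg} S. Scheinberg, {\em Uniform approximation by functions analytic on a
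Riemann surface}, Ann. of Math. 108 (1978), 257--298.

\end{thebibliography}
\end{document}
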